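\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BE}{\mathbf{E}}

\title{\bf Parabolic $(3,5,6)$-distributions through a single one-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kry\'nski's classification of parabolic $(3,5,6)$-distributions and of their relation to $Gl(2)$-structures in dimensions three and four. The derived distribution is the kernel of a one-form on a four-dimensional manifold which depends on at most one parameter. The classification is read off from the derivatives of this form. The proof includes the construction of the canonical frame, and uses only the theorems of Frobenius and Pfaff and the local solvability of ODEs.
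\end{abstract}

{\bf Keywords:} vector distributions, $Gl(2)$-structures, canonical frames

\section{Introduction}
A $Gl(2)$-structure identifies the tangent spaces of a manifold with spaces of binary forms. The best known examples live on solution spaces of ODEs. They were found by S.-S.~Chern \cite{Ch} in order three, by R.~Bryant \cite{B} in order four, and by M.~Dunajski and P.~Tod \cite{DT} in any order. W.~Kry\'nski \cite{K2} then placed equations and $Gl(2)$-structures in the common framework of regular pairs.

In \cite{K1} he met the same objects in the theory of distributions. His main results, Theorems 4.2, 5.4 and 5.5 of \cite{K1}, concern parabolic distributions with growth vector $(3,5,6)$. The degenerate ones are all locally equivalent. Apart from one branch, the non-degenerate ones reduce to regular pairs, and every $Gl(2)$-structure in dimension three or four occurs.

The proof in \cite{K1} derives the bracket relations of a flag from the Jacobi identity. It then passes to one or two quotients, from which the distribution has to be rebuilt. The characterisation of ODEs among regular pairs and the link with $Gl(2)$-structures are quoted from \cite{K2}. The canonical frame is quoted from \cite{DKM} for equations and is left to \cite{K3} in general, where it is fixed by normalising iterated Lie brackets. A general prolongation theory for structures of this kind was later given by B.~Doubrov and I.~Zelenko \cite{DZ}.

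Here we prove all three theorems, including the frame, without using any of these results. The argument has three parts.
\begin{itemize}
\item The bilinear form which defines the parabolic case is the derivative of the one-form $\theta$ annihilating $[D,D]$. So $\theta$ depends on at most one parameter. If it depends on one, then $D$ has a one-line normal form in terms of $\theta$, and this replaces the reduction and its inverse.
\item One lemma, based on Pfaff's theorem, gives the degenerate model and the ODEs of both orders.
\item The $T(2)$-bundle is a bundle of adapted frames of a plane bundle. The canonical frame on it is the one with the smallest torsion, so we only have to show that one linear map is injective.
\end{itemize}

Several ingredients are borrowed. The first part is the classical description of a developable surface as an envelope of planes (see \cite{AG}), applied in each projectivised tangent space. For related fields of cones see \cite{FrK,M}. One-forms with a parameter are a standard way to present $Gl(2)$-structures \cite{FK}, and passing to an ODE through contact coordinates is in the spirit of \cite{B}. Lemma \ref{lGl} repeats Kry\'nski's argument \cite{K2,K4}. Lemma \ref{lLF} is the Laguerre--Forsyth normalisation \cite{W}, which \cite{K3} also uses. Lemma \ref{lframe} follows the usual prolongation of $G$-structures \cite{S}, in the two-step scheme of \cite{DZ}. Its algebraic core is a variant of the vanishing of the first prolongation of $\mathfrak{gl}(2)$ acting on cubics \cite{B}.

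\section{Preliminaries}\label{s2}
Everything is smooth and local, and quotients by foliations are local leaf spaces. We write $\ker(\phi_1,\ldots,\phi_r)$ for the common kernel of one-forms. The definitions below are those of \cite{K1,K3}.

Let $D$ be a rank 3 distribution on a 6-manifold $M$ such that $D_5=[D,D]$ has rank 5 and $[D,D_5]=TM$. The kernel of the bracket $\Lambda^2D\to D_5/D$ is a line, so there is a unique rank 2 distribution $D_2\subset D$ with $[D_2,D_2]\subset D$. As in \cite{K1}, \emph{we assume throughout that $D_2$ is integrable}. If $D_5=\ker\theta$ and $Y$ spans $D$ modulo $D_2$, then
$$
a(\xi,\zeta)=\theta([\xi,[\zeta,Y]])
$$
is a symmetric bilinear form on $D_2$, defined up to a factor. It is due to Doubrov (see \cite[Section 2]{K1}). We call $D$ \emph{degenerate parabolic} if $a=0$ everywhere, and \emph{non-degenerate parabolic} if $a$ has constant rank one.

In the non-degenerate case one puts $D_1=\ker a$, $D_3=D$ and $D_4=[D_1,D]$, and considers the projection $\pi\colon M\to N=M/D_1$. The distributions $D_2,D_4,D_5$ project to distributions $B_1,B_3,B_4$ on $N$. There is a unique rank 2 distribution $B_2$ with $B_1\subset B_2\subset B_3$ and $[B_2,B_2]\subset B_3$. The \emph{symbol} of $D$ at a point is the graded Lie algebra of the filtration $D_1\subset\cdots\subset D_5\subset TM$, in which $TM/D_5$ has weight 7. It has a basis $e_1,\ldots,e_5,e_7$, indexed by weight, whose only non-trivial brackets are
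\begin{equation}\label{symbol}
[e_1,e_3]=e_4,\quad [e_2,e_3]=e_5,\quad [e_2,e_5]=e_7,\quad [e_3,e_4]=\kappa e_7.
\end{equation}
Rescaling $e_1$ and $e_4$ makes $\kappa$ equal to $0$ or $1$, and the two algebras are denoted $\g^0$ and $\g^1$. The assertions of this paragraph will be proved in Section \ref{s3}.

A pair $E\subset F$ of distributions of ranks 1 and 2 on a $(k+2)$-manifold is \emph{regular} if $\ad_E^iF$ has rank $i+2$ for $i\le k$, where $\ad_EF=[E,F]$. An equation $u_{k+1}=\Phi(x,u_0,\ldots,u_k)$, with $u_i=u^{(i)}$, gives the regular pair
\begin{equation}\label{odepair}
E=\spn\{X_\Phi\},\quad F=\spn\{X_\Phi,\partial_{u_k}\},\qquad
X_\Phi=\partial_x+\sum_{i<k}u_{i+1}\partial_{u_i}+\Phi\,\partial_{u_k}.
\end{equation}
Pairs locally of this form are \emph{of equation type}. A regular pair satisfies the \emph{W\"unschmann condition} if $F$ has a local frame $(X,W)$ such that $X$ spans $E$ and $\ad_X^{k+1}W=0\bmod X$.

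We use the standard description of a $Gl(2)$-structure on a $(k+1)$-manifold as a field of rational normal curves, namely the curves of $k$-th powers in the projectivised tangent spaces \cite[Section 2]{K4}. Locally these are the closures of the curves
\begin{equation}\label{rnc}
t\mapsto\R\,(W_0+tW_1+\cdots+t^kW_k),
\end{equation}
where $(W_0,\ldots,W_k)$ is a frame. For $k=2$ they are the null cones of a conformal Lorentz metric.

Finally, Pfaff's theorem \cite[Chapter II, Theorem 3.1]{BCG} says that if $\theta\wedge d\theta\ne0$ and $\theta\wedge(d\theta)^2=0$ near a point, then $\theta$ is a multiple of $du-u_1dx$ for some functions $x,u,u_1$ with independent differentials. We need it in the following form.

\begin{lemma}\label{lPfaff}
Suppose that $\theta\wedge(d\theta)^2=0$, and that a vector $\xi\in\ker\theta$ at the base point satisfies $\theta\wedge i_\xi d\theta\neq0$. Then functions $x,u,u_1$ as above exist with $dx(\xi)\ne0$.
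\end{lemma}
\begin{proof}
We have $i_\xi(\theta\wedge d\theta)\ne0$. Hence Pfaff's theorem applies, and $dx,du,du_1$ do not all vanish on $\xi$. Since $\theta(\xi)=0$, one of $dx(\xi)$, $du_1(\xi)$ is non-zero. If $dx(\xi)=0$, replace $(x,u,u_1)$ by $(u_1,u-xu_1,-x)$. This does not change $du-u_1dx$.
\end{proof}

\section{Reduction}\label{s3}
Let $Q=M/D_2$. Write $M=Q\times\R^2$ locally, with $D_2=\spn\{\partial_s,\partial_t\}$. Then $D=\spn\{\partial_s,\partial_t,Y\}$, where $Y$ is a vector field on $Q$ depending on the parameters $s,t$. Brackets with $\partial_s$ and $\partial_t$ are partial derivatives, so $Y,\partial_sY,\partial_tY$ are independent and span $D_5$ modulo $D_2$. The form $\theta$ is a one-form on $Q$, depending on $s,t$, which annihilates these three vectors. Differentiating these relations we get
\begin{equation}\label{gauss}
(\partial_i\theta)(Y)=0,\qquad a(\partial_i,\partial_j)=\theta(\partial_i\partial_jY)=-(\partial_i\theta)(\partial_jY),\qquad i,j\in\{s,t\}.
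\end{equation}

\begin{lemma}\label{lGauss}
If $D$ is degenerate parabolic, then $\theta$ can be chosen to be a one-form on $Q$. If $D$ is non-degenerate parabolic, then $\theta$ can be chosen to be a one-form on $N$.
\end{lemma}
\begin{proof}
Scale $\theta$ so that one of its coefficients, in some coordinates on $Q$, equals 1. For $\xi\in\ker a$, formula \eqref{gauss} shows that $\partial_\xi\theta$ annihilates $Y,\partial_sY,\partial_tY$. So it is a multiple of $\theta$, and it vanishes because one of its coefficients does.
\end{proof}

In particular, in the non-degenerate case both $D_2$ and $D_5$ descend to $N$, where they become a line field $B_1$ and a hyperplane field $B_4\supset B_1$.

\begin{definition}
Let $X$ be a nowhere vanishing vector field and $\theta$ a one-form on a 5-manifold $N$, with $\theta(X)=0$. Put $\theta_i=\LL_X^i\theta$. The pair $(X,\theta)$ is \emph{admissible} if $\theta_0,\theta_1,\theta_2$ are independent. A \emph{complement} is a one-form $\eta$ which extends them to a frame of the annihilator of $X$.
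\end{definition}

All $\theta_i$ annihilate $X$, and on such forms $\LL_{fX}=f\LL_X$. Hence $\spn\{\theta_0,\ldots,\theta_i\}$ does not change when $X$ and $\theta$ are rescaled.

\begin{lemma}\label{lnf}
If $(X,\theta)$ is admissible and $\eta$ is a complement, then
\begin{equation}\label{nf}
\ker(\theta_0,\ \theta_1,\ \eta-s\theta_2)
\end{equation}
is a non-degenerate parabolic $(3,5,6)$-distribution on $N\times\R$. It has $D_1=\spn\{\partial_s\}$, $B_1=\spn\{X\}$ and $B_4=\ker\theta$.

Conversely, let $D$ be non-degenerate parabolic, and choose any $X$ spanning $B_1$ and any $\theta$ with kernel $B_4$. Then $(X,\theta)$ is admissible. For every complement $\eta$ there is a function $s$ such that $(\pi,s)\colon M\to N\times\R$ is a local diffeomorphism taking $D$ to \eqref{nf}.
\end{lemma}
\begin{proof}
In both parts write $N=Q\times\R$ with $X=\partial_t$, so that $\theta_i=\partial_t^i\theta$. Given a complement $\eta$, let $U,V$ be the last two members of the $t$-dependent frame on $Q$ dual to $(\theta_0,\theta_1,\theta_2,\eta)$.

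The distribution \eqref{nf} is spanned by $\partial_s$, $\partial_t$ and $Y=U+sV$. We have $\partial_sY=V$. Differentiating $\theta_0(Y)=\theta_1(Y)=0$ gives $\theta_0(\partial_tY)=0$ and $\theta_1(\partial_tY)=-1$. Thus the derived distribution is $\ker\theta$. By \eqref{gauss}, $\partial_s\in\ker a$ and $\theta(\partial_t^2Y)=1$. This proves the first part.

For the converse take a coordinate $s$ on the fibres of $\pi$. By \eqref{gauss}, $\theta_1(Y)=0$ and
$$
\theta_2(Y)=-\theta_1(\partial_tY)=a(\partial_t,\partial_t)\ne0.
$$
Evaluating on $Y$ and $\partial_tY$ we see that $\theta_0,\theta_1,\theta_2$ are independent. Scale $Y$ so that $\theta_2(Y)=1$. Then $Y=U+\sigma V$ for some function $\sigma$. Since $\partial_sY=(\partial_s\sigma)V$ is non-zero, we can use $\sigma$ as the coordinate $s$.
\end{proof}

\begin{lemma}\label{lflag}
For the distribution \eqref{nf} we have $B_3=\ker(\theta_0,\theta_1)$ and $B_2=\ker(\theta_0,\theta_1,\theta_2)$. Moreover:
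\begin{enumerate}
\item $[B_1,B_3]=B_4$ and $[B_1,B_4]=TN$;
\item $[B_2,B_2]=[B_1,B_2]$ equals $B_2$ where $\theta_0\wedge\theta_1\wedge\theta_2\wedge\theta_3=0$, and equals $B_3$ elsewhere;
\item the symbol is $\g^0$ where $\theta_0\wedge\theta_1\wedge d\theta=0$, and is $\g^1$ elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $D_4=\spn\{\partial_s,\partial_t,U,V\}$, which gives $B_3$. If a vector field $W$ satisfies $\theta_i(W)=0$, then
$$
\theta_i([X,W])=-\theta_{i+1}(W).
$$
So for $W$ in $B_3$, the bracket $[X,W]$ lies in $B_3$ exactly when $\theta_2(W)=0$. This gives the existence and uniqueness of $B_2$ and the formula for it. The same identity gives statement 1. With $i=2$ and $W=V$ it gives statement 2.

The fields $\partial_s,\partial_t,Y,V,\partial_tY,\partial_t^2Y$ are adapted to the filtration. Their brackets respect the weights, because $\theta([\partial_s,\partial_tY])=\theta([\partial_t,V])=0$. They satisfy \eqref{symbol} with $\kappa=\theta([Y,V])=-d\theta(U,V)$. Since $i_Xd\theta=\theta_1$ vanishes on $B_3=\spn\{X,U,V\}$, we have $\kappa=0$ if and only if $d\theta$ vanishes on $B_3$. This is statement 3.
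\end{proof}

\section{Degenerate case}

\begin{theorem}[{\cite[Theorem 4.2]{K1}}]\label{t1}
Every degenerate parabolic $(3,5,6)$-distribution is locally equivalent to the Cartan distribution on $J^{2,1}(\R,\R^2)$, that is, to
$$
\ker(du-u_1dx,\ du_1-u_2dx,\ dv-v_1dx).
$$
\end{theorem}
\begin{proof}
By Lemma \ref{lGauss}, $\theta$ is a one-form on the 4-manifold $Q$. So $\theta\wedge(d\theta)^2=0$ and $[D_2,D_5]=D_5$. The condition $[D,D_5]=TM$ now means that $\theta\wedge i_Yd\theta\neq0$. Lemma \ref{lPfaff} gives coordinates $(x,u,u_1,v)$ on $Q$ in which $\ker\theta=\ker(du-u_1dx)$ and $dx(Y)\ne0$. After rescaling,
$$
Y=\partial_x+u_1\partial_u+u_2\partial_{u_1}+v_1\partial_v
$$
for some functions $u_2,v_1$ on $M$. Since $\partial_sY$ and $\partial_tY$ are independent, $u_2$ and $v_1$ are coordinates on the fibres of $M\to Q$. In these coordinates $D$ is the stated model. The base point can be moved to the origin by translating $x$ and adding polynomials in $x$ to $u$ and $v$.
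\end{proof}

\section{Non-degenerate case}
Let $D$ be non-degenerate parabolic, written in the form \eqref{nf}. We call $D$ \emph{completely non-degenerate} if $[B_2,B_2]$ has locally constant rank. In \cite{K1} the whole growth vector of $B_2$ is required to be locally constant; we compare the two conditions in Section \ref{s6}. The first two lemmas deal with equations and with $Gl(2)$-structures.

\begin{lemma}\label{lODE}
If $D$ has constant symbol $\g^0$, then $X$ and $\theta$ can be rescaled so that
$$
X(x)=1,\qquad X(u_i)=u_{i+1},\qquad \theta_i=du_i-u_{i+1}dx\qquad(i\ge0)
$$
for some functions $x,u_0,u_1,\ldots$ on $N$. If $\theta_0,\ldots,\theta_k$ are independent and $\theta_{k+1}$ lies in their span, then $dx,du_0,\ldots,du_k$ are independent and $u_{k+1}=\Phi(x,u_0,\ldots,u_k)$ for some function $\Phi$.
\end{lemma}
\begin{proof}
By Lemma \ref{lflag}, $d\theta$ is a multiple of $\theta_1$ modulo $\theta$, so $\theta\wedge(d\theta)^2=0$. Also $\theta\wedge i_Xd\theta=\theta_0\wedge\theta_1\ne0$. By Lemma \ref{lPfaff} we can arrange that $\theta=du_0-u_1dx$ and $X(x)=1$. Then $\theta(X)=0$ gives $u_1=X(u_0)$. Put $u_i=X^i(u_0)$. The formula for $\theta_i$ follows because $\LL_X$ commutes with $d$.

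The forms $dx,du_0,\ldots,du_k$ have the same span as $dx,\theta_0,\ldots,\theta_k$, and these are independent because $dx(X)=1$ and $\theta_i(X)=0$. This span contains $du_{k+1}$, which gives $\Phi$.
\end{proof}

\begin{lemma}\label{lGl}
A regular pair $(E,F)$ satisfying the W\"unschmann condition defines a $Gl(2)$-structure on the leaf space $S$ of $E$. Every germ of a $Gl(2)$-structure on a $(k+1)$-manifold $S$ comes from such a pair on $S\times\R$, of the form
$$
E=\spn\{\partial_t\},\qquad F=\ker(\theta_0,\ldots,\theta_{k-1}),\qquad\theta_i=\partial_t^i\theta,
$$
where $\theta$ is a $t$-dependent one-form on $S$ with $\theta_0,\ldots,\theta_k$ independent.
\end{lemma}
\begin{proof}
Rectify $X=\partial_t$ and drop the $\partial_t$-component of $W$. The W\"unschmann condition then reads $\partial_t^{k+1}W=0$, that is $W=\sum_{i\le k}t^iW_i$. Regularity says that $(W_i)$ is a frame on $S$. So along each leaf of $E$ the planes $F$ project to an arc of the curve \eqref{rnc}, and an arc determines the whole curve.

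Conversely, given \eqref{rnc}, put $W=\sum t^iW_i$ and $F=\spn\{\partial_t,W\}$. Define $\theta$ by $\theta(\partial_t^jW)=0$ for $j<k$ and $\theta(\partial_t^kW)=1$. Differentiation shows that $\theta_i(\partial_t^jW)$ is $0$ for $i+j<k$ and is $(-1)^i$ for $i+j=k$. This gives the independence and the formula for $F$.
\end{proof}

The next two lemmas construct the frame. In both we assume that $\theta_0,\ldots,\theta_3$ are independent, so that $\theta_4=\sum_{i\le3}\lambda_i\theta_i$. We call $(X,\theta)$ \emph{normal} if $\lambda_2=\lambda_3=0$. A dot denotes the derivative along $X$.

\begin{lemma}\label{lLF}
The pair $(X,\theta)$ can be rescaled to a normal one. If $(X,\theta)$ is normal, then $(fX,g\theta)$ is normal if and only if, for some function $r$,
\begin{equation}\label{riccati}
\dot f=2rf,\qquad \dot g=-3rg,\qquad \dot r=-r^2.
\end{equation}
\end{lemma}
\begin{proof}
Put $\partial=\LL_X$, $b=\dot g/g$ and $c=\dot f/f$. Rescaling replaces $\theta_4$ by
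$$
gf^4(\partial+b+3c)(\partial+b+2c)(\partial+b+c)(\partial+b)\theta.
$$
The coefficient of $\theta_3$ here is $gf^4(\lambda_3+4b+6c)$, so we can first achieve $\lambda_3=0$. This is preserved exactly when $b=-3r$ and $c=2r$ for some $r$. The expression then becomes
$$
gf^4(\partial+3r)(\partial+r)(\partial-r)(\partial-3r)\theta
= gf^4\bigl(\lambda_2-10(\dot r+r^2)\bigr)\theta_2\mod\theta_0,\theta_1.
$$
Solving $10(\dot r+r^2)=\lambda_2$ gives a normal pair. For $\lambda_2=0$ we get \eqref{riccati}.
\end{proof}

Let $P\to N$ be the bundle of frames $(\omega_0,\omega_1)$ of the annihilator of $B_3$ such that $\omega_0$ annihilates $B_4$. It is a principal bundle for the group $T(2)\subset Gl(2)$ of upper-triangular matrices. We regard $\omega_0,\omega_1$ as tautological one-forms on $P$.

\begin{lemma}\label{lframe}
There is a canonical frame on $P$, and a canonical submersion $\rho$ of $P$ onto the manifold $N\times\R\supset M$. Two germs $(D,m)$ and $(D',m')$ are equivalent if and only if their frames are diffeomorphic near some points $p\in\rho^{-1}(m)$ and $p'\in\rho'^{-1}(m')$, by a map sending $p$ to $p'$.
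\end{lemma}
\begin{proof}
\emph{Vertical fields.} Fix a normal pair $(X,\theta)$ and introduce fibre coordinates $(f,g,r)$ on $P$, with $fg\neq0$, by $\omega_0=g\theta_0$ and $\omega_1=gf(\theta_1-3r\theta_0)$. The fields
$$
\BG=g\partial_g,\qquad \BH=f\partial_f,\qquad \BK=-f^{-1}\partial_r
$$
are fundamental. They generate the scaling of both forms, the scaling of $\omega_1$, and the shift of $\omega_1$ by $3\omega_0$.

Every normal pair $(\tilde X,\tilde\theta)$ gives a section $(\tilde\theta_0,\tilde\theta_1)$ of $P$. By Lemma \ref{lLF} these sections are the solutions of \eqref{riccati}. So they pass through every point of $P$, and each of them pushes $\tilde X$ forward to the same field
$$
\BX=f\,(X+2rf\partial_f-3rg\partial_g-r^2\partial_r).
$$
Hence $\BX$ is canonical, and so are the forms $\omega_k=\LL_\BX^k\omega_0$. Differentiating, we find
\begin{align*}
\omega_2&=gf^2(\theta_2-4r\theta_1+6r^2\theta_0),\\
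\omega_3&=gf^3(\theta_3-3r\theta_2+6r^2\theta_1-6r^3\theta_0),
\end{align*}
and $\omega_4=gf^4\theta_4\in\spn\{\omega_0,\omega_1\}$. Thus $\ker(\omega_0,\ldots,\omega_3)$ has the frame $\BX,\BG,\BH,\BK$. For $A=\alpha\BX+\beta\BG+\gamma\BH+\delta\BK$ and $0\le k\le3$, these formulas give
\begin{equation}\label{action}
i_Ad\omega_k=\alpha\,\omega_{k+1}+(\beta+k\gamma)\,\omega_k+k(4-k)\,\delta\,\omega_{k-1}.
\end{equation}

\emph{Horizontal fields.} At a point of $P$ consider vectors $\BE_0,\ldots,\BE_3$ with $\omega_i(\BE_j)=\delta_{ij}$, and their \emph{torsion}
$$
\tau=\bigl(d\omega_k(\BE_i,\BE_j)\bigr)_{0\le k\le 3,\ i<j}\in\R^{24}.
$$
Any other choice has the form $\BE_j+\alpha_j\BX+\beta_j\BG+\gamma_j\BH+\delta_j\BK$. From now on let $\alpha=\sum\alpha_j\omega_j$, and similarly for $\beta,\gamma,\delta$. By \eqref{action}, the torsion changes by $\bigl(\Omega_k(\BE_i,\BE_j)\bigr)$, where
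\begin{align*}
\Omega_0&=\alpha\wedge\omega_1+\beta\wedge\omega_0,\\
\Omega_1&=\alpha\wedge\omega_2+(\beta+\gamma)\wedge\omega_1+3\delta\wedge\omega_0,\\
\Omega_2&=\alpha\wedge\omega_3+(\beta+2\gamma)\wedge\omega_2+4\delta\wedge\omega_1,\\
\Omega_3&=\alpha\wedge\omega_4+(\beta+3\gamma)\wedge\omega_3+3\delta\wedge\omega_2.
\end{align*}
Suppose that all $\Omega_k$ vanish, and contract them with $\BE_3$ in turn. The first two give $\alpha_3=\beta_3=\gamma_3=\delta_3=0$. The third then gives $\alpha=0$, and the fourth gives $\beta=-3\gamma$. Now $\Omega_0=0$ says that $\gamma$ is a multiple of $\omega_0$, and $\Omega_3=0$ says that $\delta$ is a multiple of $\omega_2$. Finally $\Omega_1=-2\gamma\wedge\omega_1+3\delta\wedge\omega_0=0$ forces $\gamma=\delta=0$.

So $\tau$ is an injective affine function of the choice of $(\BE_j)$. Therefore exactly one choice minimises the Euclidean norm of $\tau$. It solves a non-singular linear system with smooth coefficients, so it is smooth. The canonical frame is $(\BX,\BG,\BH,\BK,\BE_0,\ldots,\BE_3)$.

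\emph{Equivalence.} Use $\eta=\theta_3$ in Lemma \ref{lnf}, and define $\rho\colon P\to N\times\R$ by $s=3r$. The fibres of $\rho$ are tangent to $\spn\{\BG,\BH\}$, and the formula for $\omega_3$ shows that
\begin{equation}\label{recover}
\rho_*^{-1}(D)=\ker(\omega_0,\omega_1,\omega_3).
\end{equation}
A point $m$ is determined by the plane $\pi_*D(m)$, so \eqref{recover} also shows that $\rho$ is canonical. Hence an equivalence of distributions lifts to a diffeomorphism of frames, compatible with $\rho$ and $\rho'$.

Conversely, a local diffeomorphism of frames preserves $\BG$ and $\BH$, so it descends to a map of germs $(M,m)\to(M',m')$. It also preserves $\omega_0,\ldots,\omega_3$, which belong to the dual coframe. By \eqref{recover} the descended map takes $D$ to $D'$.
\end{proof}

We can now prove the two remaining theorems.

\begin{theorem}[{\cite[Theorem 5.4]{K1}}]\label{t2}
Let $D$ be a completely non-degenerate parabolic $(3,5,6)$-distribution with $B_2$ non-integrable. Then:
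\begin{enumerate}
\item $(B_1,B_2)$ is a regular pair;
\item a $T(2)$-bundle over $N$ carries a canonical frame, and two such distributions are equivalent exactly when their frames are diffeomorphic (with base points matched as in Lemma \ref{lframe});
\item $(B_1,B_2)$ is of equation type if and only if $D$ has constant symbol $\g^0$;
\item under the W\"unschmann condition, $(B_1,B_2)$ defines a $Gl(2)$-structure on the 4-manifold $N/B_1$, and every germ of a $Gl(2)$-structure in dimension 4 arises in this way.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lflag}, the forms $\theta_0,\ldots,\theta_3$ are independent and statement 1 holds. Statement 2 is Lemma \ref{lframe}.

If the symbol is constantly $\g^0$, then Lemma \ref{lODE} with $k=3$ gives coordinates $(x,u_0,\ldots,u_3)$ in which $X=X_\Phi$ and $B_2=\spn\{X_\Phi,\partial_{u_3}\}$. Conversely, for the pair \eqref{odepair} we have $B_4=\ad^2_{B_1}B_2=\ker(du_0-u_1dx)$. Taking this form as $\theta$ and $X=X_\Phi$, we get $d\theta=dx\wedge\theta_1$, so the symbol is $\g^0$. This proves statement 3.

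For statement 4 apply Lemma \ref{lGl} with $k=3$. The form $\theta$ which it attaches to a $Gl(2)$-structure gives an admissible pair $(\partial_t,\theta)$. By Lemmas \ref{lnf} and \ref{lflag}, the distribution \eqref{nf} has $(B_1,B_2)=(E,F)$ and $[B_2,B_2]=B_3$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.5]{K1}}]\label{t3}
Let $D$ be a completely non-degenerate parabolic $(3,5,6)$-distribution with $B_2$ integrable and constant symbol $\g^0$. Then:
\begin{enumerate}
\item the Cauchy characteristic $C$ of $B_3$ has rank one and lies in that of $B_2$, so $B_2$ and $B_3$ project to distributions $A_1$ and $A_2$ on $O=N/C$; the germ of $(A_1,A_2)$ determines the germ of $D$ up to equivalence;
\item $(A_1,A_2)$ is a regular pair, and it is of equation type;
\item under the W\"unschmann condition, $(A_1,A_2)$ defines a conformal Lorentz metric on the 3-manifold $O/A_1$, and every germ of a conformal Lorentz metric in dimension 3 arises in this way.
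\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lflag}, Lemma \ref{lODE} applies with $k=2$. Let $m$ be the base point. The covector $\eta-s(m)\theta_2$ at $\pi(m)$ annihilates $X$. So it is the value of $dw$ for a first integral $w$ of $X$ with $w(\pi(m))=0$. Then $dw$ is a complement, and $(x,u_0,u_1,u_2,w)$ are coordinates on $N$ in which
$$
X=X_\Phi,\qquad B_2=\spn\{X_\Phi,\partial_w\},\qquad B_3=\spn\{X_\Phi,\partial_{u_2},\partial_w\}.
$$
The field $\partial_w$ commutes with the other two, while $[\partial_{u_2},X_\Phi]\notin B_3$. Hence $C=\spn\{\partial_w\}$, it is characteristic for $B_2$, and $(A_1,A_2)$ is the pair \eqref{odepair} with $k=2$. This gives statement 2 and the first part of statement 1.

Now choose on $O$ any $X$ spanning $A_1$ and any $\theta$ with kernel $[A_1,A_2]$. Regarded on $N=O\times\R$, they define $B_1$ and $B_4$. Apply Lemma \ref{lnf} with $\eta=dw$. Since $dw$ vanishes on $\pi_*D(m)$, the new coordinate $s$ vanishes at $m$. Thus $(D,m)$ is equivalent to the germ of
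$$
\ker(\theta_0,\ \theta_1,\ dw-s\theta_2)\quad\text{on } O\times\R^2
$$
at the point with $w=s=0$ over the base point of $O$. An equivalence of two pairs transports the choice of $(X,\theta)$, so its product with the identity of $\R^2$ is an equivalence of the distributions. This completes statement 1.

For statement 3 apply Lemma \ref{lGl} with $k=2$. Given a conformal Lorentz metric on $S$, regard its form $\theta$ on $N=(S\times\R)\times\R$, with last coordinate $w$. The pair $(\partial_t,\theta)$ is admissible. We have $d\theta=dt\wedge\theta_1+d_S\theta$, and four-forms on $S$ vanish. Hence $\theta_0\wedge\theta_1\wedge d\theta=0$ and $\theta_0\wedge\theta_1\wedge\theta_2\wedge\theta_3=0$. So the distribution \eqref{nf} has symbol $\g^0$ and integrable $B_2$. For it, $C=\spn\{\partial_w\}$ and $(A_1,A_2)=(E,F)$.
\end{proof}

\begin{remark}
Theorem \ref{t2}, like the original, asserts a frame and not a Cartan connection. We do not claim that our frame is $T(2)$-equivariant, or that it agrees with the one in \cite{K3}. Lemma \ref{lnf} also covers the branch left open in \cite{K1}, where $B_2$ is integrable and the symbol is $\g^1$, but we do not treat its equivalence problem.
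\end{remark}

\section{Models}\label{s6}
The proofs give explicit models for constant symbol $\g^0$. They are annihilated by $du_0-u_1dx$, $du_1-u_2dx$ and one further form. For an equation $u'''=\Phi$ this form is
$$
dw-s\,(du_2-\Phi\,dx),
$$
and for an equation $u''''=\Phi$ it is
$$
du_3-\Phi\,dx-s\,(du_2-u_3dx).
$$

We end with an example which explains our definition of complete non-degeneracy. On $\R^4\times\R$ let $X=\partial_t$ and
$$
\theta=(dz_0+z_2^2\,dz_3)+t\,dz_1+t^2dz_2+t^3dz_3.
$$
Let $(Z_0,\ldots,Z_3)$ be the frame dual to the four coefficients of $\theta$. Then $B_2$ is spanned by $\partial_t$ and $Z_3-3tZ_2+3t^2Z_1-t^3Z_0$, so it comes from a $Gl(2)$-structure. We compute
$$
\theta_0\wedge\theta_1\wedge d\theta=2z_2\,dz_0\wedge dz_1\wedge dz_2\wedge dz_3.
$$
Hence $B_2$ has growth vector $(2,3,5)$ for $z_2\ne0$ and $(2,3,4,5)$ for $z_2=0$. The growth vector is not locally constant at any point of the twisted cubic over $z=0$. So the converse in Theorem \ref{t2}(4) covers all germs only when complete non-degeneracy refers to the rank of $[B_2,B_2]$ alone, which is all that the proofs in \cite{K1} use. All the direct statements hold a fortiori under the stronger condition.

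\begin{thebibliography}{99}
\bibitem{AG} M.~A.~Akivis, V.~V.~Goldberg, \emph{On the structure of submanifolds with degenerate Gauss mappings}, arXiv:math/0002093.
\bibitem{B} R.~Bryant, \emph{Two exotic holonomies in dimension four, path geometries, and twistor theory}, Proc. Sympos. Pure Math. 53 (1991), 33--88.
\bibitem{BCG} R.~Bryant, S.-S.~Chern, R.~Gardner, H.~Goldschmidt, P.~Griffiths, \emph{Exterior Differential Systems}, Springer, 1991.
\bibitem{Ch} S.-S.~Chern, \emph{The geometry of the differential equation $y'''=F(x,y,y',y'')$}, Sci. Rep. Nat. Tsing Hua Univ. 4 (1940), 97--111.
\bibitem{DKM} B.~Doubrov, B.~Komrakov, T.~Morimoto, \emph{Equivalence of holonomic differential equations}, Lobachevskii J. Math. 3 (1999), 39--71.
\bibitem{DZ} B.~Doubrov, I.~Zelenko, \emph{Prolongation of quasi-principal frame bundles and geometry of flag structures on manifolds}, arXiv:1210.7334.
\bibitem{DT} M.~Dunajski, P.~Tod, \emph{Paraconformal geometry of $n$th order ODEs, and exotic holonomy in dimension four}, arXiv:math/0502524.
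\bibitem{FK} E.~V.~Ferapontov, B.~Kruglikov, \emph{Dispersionless integrable hierarchies and $GL(2,\R)$ geometry}, arXiv:1607.01966.
\bibitem{FrK} T.~Frelik, W.~Kry\'nski, \emph{Rigidity theorems for cone structures}, arXiv:2608.12907.
\bibitem{K1} W.~Kry\'nski, \emph{Parabolic $(3,5,6)$-distributions and $Gl(2)$-structures}, arXiv:1012.0710 (numbering refers to the arXiv text).
\bibitem{K2} W.~Kry\'nski, \emph{Paraconformal structures and differential equations}, Differential Geom. Appl. 28 (2010), 523--531.
\bibitem{K3} W.~Kry\'nski, \emph{Canonical frames for $Gl(2)$-structures}, arXiv:1012.0711.
\bibitem{K4} W.~Kry\'nski, \emph{Paraconformal structures, ordinary differential equations and totally geodesic manifolds}, arXiv:1310.6855.
\bibitem{M} O.~Makhmali, \emph{Differential geometric aspects of causal structures}, SIGMA 14 (2018), 080.
\bibitem{S} S.~Sternberg, \emph{Lectures on Differential Geometry}, Prentice-Hall, 1964.
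\bibitem{W} E.~J.~Wilczynski, \emph{Projective Differential Geometry of Curves and Ruled Surfaces}, Teubner, 1906.
\end{thebibliography}

\end{document}
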